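\documentclass{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sect}{Sec}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{corollary*}{Corollary}

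\begin{document}

\title[A short proof of the Grothendieck--Serre conjecture]{A short proof of the
Grothendieck--Serre conjecture over regular semi-local rings containing a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Reductive group schemes; Principal bundles}

\begin{abstract}
Let $\bG$ be a reductive group scheme over a regular semi-local domain $R$ of positive
characteristic. A theorem of I.~Panin says that every generically trivial principal
$\bG$-bundle over $R$ is trivial. We give a short proof of this theorem. Apart from
Popescu's theorem, it uses only classical facts about schemes and algebraic groups.
It needs no Bertini theorem, no passage to simply-connected groups, no classification
of bundles on the projective line, and no results on Whitehead groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bG$ be a smooth affine group scheme over a scheme $U$. A \emph{principal
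$\bG$-bundle}, or simply a \emph{$\bG$-bundle}, over a $U$-scheme $V$ is a $V$-scheme
with a right action of $\bG$ which, \'etale locally on $V$, is isomorphic to
$\bG\times_UV$. A bundle is trivial exactly when it has a section. The group scheme
$\bG$ is \emph{reductive} if its geometric fibres are connected reductive groups.
The following problem goes back to Serre and Grothendieck.

\begin{conjecture}
Over a regular local ring, a principal bundle under a reductive group scheme has a
section as soon as it has one over the fraction field.
\end{conjecture}

For semi-local rings containing a finite field the conjecture was proved by
Panin~\cite{Pa}. The purpose of this paper is to give a simpler proof of his theorem
in its full generality. The argument uses positive characteristic, and it says nothing
about rings containing $\mathbb Q$ or about mixed characteristic.

\subsection{History of the topic}
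We list the works closest to ours; a survey is in~\cite{C3}.

\smallskip $\bullet$ The geometric method, which moves the bundle to a relative curve
and then to a relative line, was developed by Colliot-Th\'el\`ene and
Ojanguren~\cite{CTO}, Ojanguren and Panin~\cite{OP}, and Panin, Stavrova and
Vavilov~\cite{PSV}.

\smallskip $\bullet$ Fedorov and Panin~\cite{FP} proved the conjecture for rings
containing an infinite field. Panin~\cite{Pa,Pa2} treated finite fields. Both proofs
begin with a reduction to simply-connected groups by purity theorems.

\smallskip $\bullet$ Fedorov~\cite{F} removed this reduction. Instead he pulls bundles
back along a power map of $\P^1$, after which they lift to the simply-connected cover
on the closed fibres.

\smallskip $\bullet$ \v Cesnavi\v cius~\cite{C1,C2} streamlined the geometric part.
Panin and Stavrova~\cite{PS}, and then \v Cesnavi\v cius and Fedorov~\cite{CF}, showed
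that a bundle on the projective line over a semi-local ring has isomorphic restrictions
to all sections. Together these works give the shortest earlier proof that we know.

\smallskip $\bullet$ Liu~\cite{Liu} recently proved the conjecture for all unramified
regular local rings. His proof takes as input both the geometric construction
of~\cite{CF} and the theorem on sections just mentioned.

\subsection{Comparison with earlier proofs}
We keep the general route of these works and simplify each of its three stages.

\smallskip (1) Earlier proofs obtain a relative curve from a presentation lemma, and
then make the group scheme constant along it by a separate ``equating'' theorem.
These steps use Bertini theorems over finite fields~\cite{Poo}, and the recent versions
of the second one use toric or wonderful compactifications~\cite{C2,Li}. We make the
group scheme constant \emph{first}, on a twisted form of a variety over $\F_p$, and cut
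out the curve afterwards. One elementary statement, Proposition~\ref{pr:slice}, then
replaces both steps.

\smallskip (2) A finite subscheme of a curve need not embed into $\A^1$ over a finite
field. Panin's remedy is an \'etale cover chosen by counting points. We allow the cover
to be ramified. A single polynomial then gives both the cover and the embedding, and
nothing has to be counted (Proposition~\ref{pr:line}).

\smallskip (3) On $\P^1$, earlier proofs use Gille's classification of
bundles~\cite{Gi1}, the simply-connected cover, and results on Whitehead groups of
henselian fields~\cite{Gi2}. We pull the bundle back along a rational function whose
divisor of poles splits the group. After that, Lang's theorem and the Bruhat
decomposition of a split group suffice (Section~\ref{sect:proof2}).

\smallskip
Several ideas are borrowed. Regluing a bundle along a divisor by a product of unipotent
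elements, so as to make it trivial on the closed fibres, is the key idea of~\cite{FP}.
The use of a power map is from~\cite{F}. Self-maps of $\P^1$ with prescribed poles also
occur, for another purpose, in~\cite{Liu}. Cutting a compactified scheme of isomorphisms
by hypersurfaces goes back to~\cite{OP,PSV}. Changing a function by a $p$-th power,
which preserves its differential, is a device going back to Abhyankar; see
\cite{K} and~\cite{Poo}. Lemmas~\ref{lm:group}, \ref{lm:rigid}, \ref{lm:lang} and
Corollary~\ref{cor:split} are well known, and we include their short proofs.

\section{Main results}\label{sect:main}

\begin{theorem}[Panin]\label{th:main}
Let $R$ be a regular semi-local domain that contains a finite field, $K$ its fraction
field, and $\bG$ a reductive $R$-group scheme. Then every $\bG$-bundle over $R$ that is
trivial over $K$ is trivial. That is, the map
\[
  H^1_{\text{\rm\'et}}(R,\bG)\to H^1_{\text{\rm\'et}}(K,\bG)
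\]
has trivial kernel.
\end{theorem}

\begin{corollary*}
This map is injective.
\end{corollary}
\begin{proof}
For $\bG$-bundles $\cG_1$ and $\cG_2$ that are isomorphic over $K$, apply the theorem
to the bundle $\Iso(\cG_1,\cG_2)$ under the reductive group scheme $\Aut(\cG_1)$.
\end{proof}

Put $k=\F_p$. We write $t$ for the coordinate on $\A^1_U\subset\P^1_U$. If $\cE$ is a
bundle over $\P^1_U$, then $\cE_0$, $\cE_1$, $\cE_\infty$ are its restrictions to the
sections $t=0,1,\infty$. Theorem~\ref{th:main} will be derived from the next statement.

\begin{theorem}\label{th:line}
Let $R$ be the semi-local ring of finitely many closed points of a smooth integral
affine $k$-scheme $X$, let $U=\spec R$, and let $\bG$ be a reductive $U$-group scheme.
If a $\bG$-bundle $\cE$ over $\P^1_U$ is trivial on an open neighbourhood of
$\infty\times U$, then $\cE_0$ is trivial.
\end{theorem}

This statement is also known (see \cite[Thm.~4]{F} and \cite{PS,CF}); we prove it
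afresh.

\subsection{Organization of the paper}
Section~\ref{sect:geom} contains two geometric constructions, each of which is used
twice. Section~\ref{sect:reduce} derives Theorem~\ref{th:main} from
Theorem~\ref{th:line}, and Section~\ref{sect:proof2} proves Theorem~\ref{th:line}.
The results that we quote are stated in the Appendix as (F1)--(F6).

\section{Two geometric constructions}\label{sect:geom}

Let $U=\spec R$ be as in Theorem~\ref{th:line}. The letter $u$ always denotes a closed
point of $U$; its residue field $k(u)$ is finite. Finitely generated projective
$R$-modules are free. A finite $U$-scheme has finitely many closed points, namely the
points of its closed fibres, and it has no proper open subset containing all of them.

\subsection{Cutting a twisted variety}
Let $\bA$ be a smooth affine $k$-group and $S$ an $\bA$-bundle over a $k$-scheme $V$.
Let $M$ be an affine $k$-scheme with a right action of $\bA$. The \emph{twist of $M$ by
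$S$} is the affine $V$-scheme $(S\times_kM)/\bA$, where $\bA$ acts diagonally. A section
of $S$ over a $V$-scheme $V'$ identifies the pull-back of the twist to $V'$ with
$V'\times_kM$.

\begin{lemma}\label{lm:group}
Let $\bG$ be a reductive group scheme over a regular integral affine $k$-scheme $V$.
There are a split reductive $k$-group $\bG_0$, a smooth affine $k$-group $\bA$ acting on
$\bG_0$ by automorphisms, and an $\bA$-bundle $Q$ over $V$ such that $\bG$ is the twist
of $\bG_0$ by $Q$.
\end{lemma}
\begin{proof}
By (F3), $\bG$ is the twist of a split group $\bG_0$ by a torsor $I$ under
$\bG_0^{\rm ad}\rtimes\Out$, and $J=I/\bG_0^{\rm ad}$ is an \'etale $V$-scheme and a
torsor under the constant group $\Out$. Let $V'$ be a connected component of $J$. It is
open and irreducible, since $J$ is regular. Its translates cover $J$, since $V$ is
connected. So $V'$ is a torsor over $V$ under its stabilizer $\Gamma\subset\Out$. The
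generic fibre of $V'\to V$ is irreducible and \'etale over a field, hence finite. Thus
$\Gamma$ is finite. Take $\bA=\bG_0^{\rm ad}\rtimes\Gamma$, and let $Q$ be the preimage
of $V'$ in $I$.
\end{proof}

\begin{proposition}\label{pr:slice}
Let a smooth affine $k$-group $\bA$ act on a smooth affine $k$-scheme $M$ of pure
dimension $n$. Let $W\subset M$ be a non-empty $\bA$-stable closed subscheme of
dimension $r$. Let $Z\subset P$ be the twist of $W\subset M$ by an $\bA$-bundle $S$
over~$U$. Then there is a closed subscheme $C\subset P$ such that\\
\indent{\rm(i)} $Z\cap C$ is non-empty and finite over $U$;\\
\indent{\rm(ii)} $C\to U$ is smooth of relative dimension $n-r$ at the points of
$Z\cap C$.\\
If a section $\delta:U\to P$ is given, then $C$ can be chosen to contain $\delta(U)$.
\end{proposition}
\begin{proof}
If no section is given, ignore $\delta$ in what follows.

Embed $M$ equivariantly as a closed subscheme of a linear representation $\A^N_k$
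of~$\bA$. The schematic closure $\overline W$ of $W$ in $\P^N_k$ is $\bA$-stable, and
$\dim(\overline W-W)<r$. Twist all of this by $S$. The twisted representation is a free
$R$-module, so we get closed subschemes $P\subset\A^N_U$ and
$\overline Z\subset\P^N_U$ with $\overline Z\cap\A^N_U=Z$. Let $H$ be the hyperplane at
infinity. Twisting does not change geometric fibres, so for every $u$
\[
 \dim\overline Z_u=r,\qquad \dim(\overline Z\cap H)_u<r.
\]

Choose a finite set $\Sigma$ of closed points in the fibres $P_u$ that contains all
$\delta(u)$ and meets each irreducible component of each $Z_u$. For $x\in\Sigma$ over
$u$, the extension $k(x)/k(u)$ is separable. Hence $\Omega_{P/U}\otimes k(x)$ is the
cotangent space $\mathfrak m_x/\mathfrak m_x^2$ of $P_u$, which has dimension $n\ge r$.
By the Chinese remainder theorem there are polynomials $f_1,\dots,f_r$ on $\A^N_U$ whose
differentials in $\Omega_{P/U}$ are linearly independent at each point of $\Sigma$.
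Subtracting elements of $R$, we may assume that $\delta^*f_i=0$. Let $D\subset P$ be the
closed set where these differentials are dependent, and put
\[
 B_0=\overline Z\cap(H\cup D).
\]
This is a closed subset of $\P^N_U$. By the choice of $\Sigma$, it is disjoint from
$\delta(U)$ and its closed fibres have dimension less than $r$.

For $i=1,\dots,r$ we construct a form $F_i$ such that the closed fibres of
$B_i=B_{i-1}\cap\{F_i=0\}$ have dimension less than $r-i$. Mark a closed point on each
irreducible component of each closed fibre of $B_{i-1}$. Take $m$ so large that
$pm>\deg f_i$ and that every section of $\cO(m)$ over the disjoint union of $\delta(U)$
and the marked points extends to $\P^N_U$. Let $\tilde f_i$ be the homogenization of
$f_i$ in degree $pm$. Choose a form $g_i$ of degree $m$ which is non-zero at the marked
points where $\tilde f_i$ vanishes, and is zero at the other marked points and on
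$\delta(U)$. Then
\[
 F_i=\tilde f_i+g_i^p
\]
vanishes on $\delta(U)$ and at no marked point. This gives the dimension bound.

The set $B_r$ is closed in $\P^N_U$ and has empty closed fibres, so it is empty. Put
$C=P\cap\{F_1=\dots=F_r=0\}$. Then $Z\cap C=\overline Z\cap\{F_1=\dots=F_r=0\}$. This
scheme is both affine and projective over $U$, hence finite. It is non-empty because
$\dim\overline Z_u=r$. Finally, it does not meet $D$, and the dehomogenization of $F_i$
has differential $df_i$. So (ii) follows from the Jacobian criterion.
\end{proof}

\begin{corollary}\label{cor:split}
For every reductive $U$-group scheme $\bG$ there are a non-zero finite \'etale
$R$-algebra $R'$ with connected spectrum and a split reductive $k$-group $\bG_0$ such
that $\bG_{R'}\cong(\bG_0)_{R'}$.
\end{corollary}
\begin{proof}
Take $\bG_0$, $\bA$ and $S=Q$ from Lemma~\ref{lm:group}, and let $M=W=\bA$ with the
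translation action. Then $Z=P\cong S$, so $S$ has a non-empty closed subscheme that is
finite and \'etale over $U$. Let $\spec R'$ be a connected component of it.
\end{proof}

\subsection{Passing from a curve to the affine line}

\begin{proposition}\label{pr:line}
Let $C$ be an affine $U$-scheme of finite type and $Z\subset C$ a non-empty closed
subscheme finite over $U$. Suppose that $C\to U$ is smooth of relative dimension one at
the points of $Z$. Then there are morphisms of affine $U$-schemes
\[
 C\xleftarrow{\ \rho\ }C'\xrightarrow{\ \pi\ }\A^1_U
\]
such that\\
\indent{\rm(i)} $Z'=\rho^{-1}(Z)$ is finite and free of positive rank over $Z$;\\
\indent{\rm(ii)} $\pi$ is \'etale, it maps $Z'$ isomorphically onto a closed subscheme
$Y\subset\A^1_U$, and $\pi^{-1}(Y)=Z'$.\\
Moreover, either one of the following can be arranged:\\
\indent{\rm(a)} $Y$ is disjoint from the zero section;\\
\indent{\rm(b)} a given section $\delta:U\to C$, with $\delta(u)\in Z$ for all $u$,
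lifts to a section $\delta':U\to C'$ with $\pi\circ\delta'=0$.
\end{proposition}
\begin{proof}
For every $u$ and every $z\in Z_u$, choose a finite extension of $k(z)$ and an element
$a_z$ that generates it \emph{over $k(u)$}. In case (a) take $a_z\ne0$. In case (b) take
$a_z=0$ for $z=\delta(u)$; this is allowed because $k(z)=k(u)$. The field $k(z)$ has
extensions of arbitrarily large degree, so we can ensure that for each $u$ the minimal
polynomials of the $a_z$ over $k(u)$ are pairwise distinct.

Let $\Phi_z\in k(z)[t]$ be a power of the minimal polynomial of $a_z$ \emph{over
$k(z)$}, with exponents chosen so that all $\Phi_z$ have the same degree $\ell>0$. The
curve $C_u$ is smooth at $z$ and $k(z)/k(u)$ is separable. So we may identify the
$k(u)$-algebra $\cO_{C_u,z}/\mathfrak m_z^2$ with $k(z)[\epsilon]$, where
$\epsilon^2=0$. By the Chinese remainder theorem there is a monic polynomial
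$\Phi\in\cO(C)[t]$ of degree $\ell$ such that for all $z$
\[
 \Phi\longmapsto\Phi_z+\epsilon\ \in\ k(z)[\epsilon][t].
\]
In case (b) the element $\delta^*\Phi(0)$ lies in all maximal ideals of $R$. Subtracting
it from $\Phi$, we may assume that it is zero.

Let $C_1=\{\Phi=0\}\subset C\times_U\A^1_U$, with projections $\rho$ and $\pi$. Then
$Z'=\rho^{-1}(Z)$ is free of rank $\ell$ over $Z$. Over each $z$ it has exactly one
point $z'$, and $k(z')=k(u)(a_z)$. The morphism $C\times_U\A^1_U\to\A^1_U$ is smooth of
relative dimension one at $z'$. The relative differential of $\Phi$ at $z'$ is
$d\epsilon\ne0$, because the coefficients of $\Phi_z$ are separable over $k(u)$. Hence
$\pi$ is \'etale at all $z'$, and so on an open neighbourhood $C_2\subset C_1$ of $Z'$.

By the choice of the $a_z$, the finite unramified morphism $Z'_u\to\A^1_u$ is injective
and induces isomorphisms of residue fields. So it is a closed embedding. Since $\cO(Z')$
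is a finite $R$-module, Nakayama's lemma shows that $Z'\to\A^1_U$ is a closed embedding.
Let $Y$ be its image.

Now $Z'$ is a section of the \'etale morphism $C_2\cap\pi^{-1}(Y)\to Y$, so it is open
in $C_2\cap\pi^{-1}(Y)$. Remove the rest of $\pi^{-1}(Y)$ from $C_2$. What remains is an
open neighbourhood of the closed set $Z'$ in the affine scheme $C_1$. It therefore
contains a principal open neighbourhood $C'$ of $Z'$. Conditions (i) and (ii) hold
for~$C'$. In case (a), $t$ is non-zero at all closed points of $Y$, so it is a unit
on~$Y$. In case (b), $\delta'=(\delta,0)$ is a section of $C_1$ that takes the closed
points of $U$ into~$Z'$, so it lands in $C'$.
\end{proof}

\section{Reducing Theorem~\ref{th:main} to Theorem~\ref{th:line}}\label{sect:reduce}

In this section we take Theorem~\ref{th:line} for granted.

\begin{proposition}\label{pr:geometric}
Let $X$ and $U$ be as in Theorem~\ref{th:line}. Let $\bG$ be a reductive $X$-group
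scheme, and let $\cG$ be a $\bG$-bundle over $X$ that is trivial on a non-empty open
subset. Then $\cG|_U$ is trivial.
\end{proposition}
\begin{proof}
We may assume that $\dim X>0$. Choose a non-zero $f\in k[X]$ that vanishes at the closed
points of $U$ and is such that $\cG$ is trivial over $X_f$.

Let $\bA$ and $Q\to X$ be given by Lemma~\ref{lm:group}. Then $Q$ is a smooth affine
$k$-scheme of pure dimension $n=\dim X+\dim\bA$. Its closed subscheme $W=\{f=0\}$ is
non-empty, $\bA$-stable, and of dimension $n-1$. We twist $W\subset Q$ by the bundle
$S=Q\times_XU$ and obtain $U$-schemes
\[
 Z\subset P=(S\times_kQ)/\bA .
\]
The second projection induces a morphism $q:P\to X$, and $Z=\{q^*f=0\}$. The diagonal
$S\to S\times_kQ$ induces a section $\delta:U\to P$, and $q\circ\delta$ is the natural
morphism $U\to X$. In particular, $\delta(u)\in Z$ for all $u$.

The $\bA$-bundle $S\times_kQ\to P$ maps equivariantly both to $S$ and to $Q$. So the
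pull-backs of $S\to U$ and of $Q\to X$ to $P$ are isomorphic. This gives an isomorphism
of group schemes
\[
 q^*\bG\cong\bG_U\times_UP,
\]
which is the identity along $\delta$. Thus $q^*\cG$ is a $\bG_U$-bundle over $P$. It is
trivial over $P-Z$, and $\delta^*q^*\cG=\cG|_U$.

Proposition~\ref{pr:slice}, with $r=n-1$, gives a closed subscheme $C\subset P$
containing $\delta(U)$. Apply Proposition~\ref{pr:line}(b) to $C$, $Z\cap C$ and
$\delta$ to get $C'$, $\pi$, $Y$ and $\delta'$. Let $\cG'$ be the pull-back of $q^*\cG$
to $C'$. It is trivial over $C'-\pi^{-1}(Y)$. The scheme $Y\subset\A^1_U$ is finite
over $U$, so it is closed in $\P^1_U$.

The morphism $\pi:C'\to\P^1_U$ is affine and \'etale, and it is an isomorphism over~$Y$.
By (F2), $\cG'$ glues with the trivial bundle over $\P^1_U-Y$ to a $\bG_U$-bundle $\cE$
over~$\P^1_U$. This bundle is trivial near $\infty\times U$, and
\[
 \cE_0=\delta'^*\pi^*\cE\cong\delta'^*\cG'\cong\cG|_U .
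\]
By Theorem~\ref{th:line}, $\cG|_U$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $R$ and $\bG$ be as in Theorem~\ref{th:main}, and let $k$ be the prime field of $R$.
Let $\cG$ be a $\bG$-bundle that is trivial over $K$, hence over $R_f$ for some
$f\ne0$. By (F1) and a passage to the limit, there is a morphism $\spec R\to X$ to a
smooth affine $k$-scheme such that $\bG$ (as a reductive group scheme), $\cG$, $f$, and
the trivialization over $R_f$ all come from $X$. Replace $X$ by the connected component
containing the image of $\spec R$. Then $X$ is integral and $X_f$ is non-empty.

For each closed point of $\spec R$, choose a closed point of $X$ in the closure of its
image. Let $U$ be the semi-localization of $X$ at the chosen points. Then $\spec R\to X$
factors through $U$, so $\cG$ is trivial by Proposition~\ref{pr:geometric}.
\end{proof}

\section{Proof of Theorem~\ref{th:line}}\label{sect:proof2}

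Let $R$, $U$, $\bG$ and $\cE$ be as in Theorem~\ref{th:line}.

\subsection{An outline of the proof}
It is enough to show that every such $\cE$ satisfies
\begin{equation}\tag{$*$}
 \cE_0\cong\cE_1 .
\end{equation}
Indeed, the endomorphism $t\mapsto t^2/(t-1)$ of $\P^1_U$ takes the sections
$0,1,\infty$ to $0,\infty,\infty$. The pull-back of $\cE$ along it is again trivial near
$\infty\times U$. For this pull-back, $(*)$ says that $\cE_0$ is isomorphic to the
trivial bundle $\cE_\infty$.

To prove $(*)$, we pull $\cE$ back along a map $\phi:\P^1_U\to\P^1_U$ such that
$\phi(0)=0$, $\phi(\infty)=1$, and $\bG$ splits over the locus $Y$ of poles of $\phi$.
We then reglue $\phi^*\cE$ along $Y$ so that it becomes trivial on the closed fibres,
and apply the following lemma.

\subsection{Two standard lemmas}

\begin{lemma}[{cf.~\cite[Sect.~9]{PSV}, \cite[Prop.~3.1]{CF}}]\label{lm:rigid}
Let $\cF$ be a $\bG$-bundle over $\P^1_U$ that is trivial on $\P^1_u$ for every $u$.
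Then $\cF_0\cong\cF_\infty$.
\end{lemma}
\begin{proof}
Let $\Sect$ be the $U$-scheme of sections of $\cF$ over $\P^1$; see (F6). It is smooth
over $U$. Indeed, let $J$ be an ideal of square zero in an $R$-algebra $\Lambda$. Since
$\cF$ is smooth over $\P^1_U$, a section over $\P^1_{\Lambda/J}$ lifts locally. The
obstruction to lifting it to $\P^1_\Lambda$ lies in
\[
 H^1\bigl(\P^1_{\Lambda/J},\,
 \cO\otimes_{\Lambda/J}(J\otimes_R\operatorname{Lie}\bG)\bigr)=0 .
\]
So the image of $\Sect\to U$ is open. It contains every $u$, hence it is all of $U$.
As $\bG$ is affine, we have $\bG(\P^1_\Lambda)=\bG(\Lambda)$ for all $\Lambda$.
Therefore $\Sect$ is a $\bG$-bundle over $U$. The evaluation maps $\Sect\to\cF_0$ and
$\Sect\to\cF_\infty$ are equivariant, so they are isomorphisms.
\end{proof}

\begin{lemma}[{cf.~\cite{RR}}]\label{lm:lang}
Let $\bH$ be a reductive group over a finite field $\kappa$. Then every generically
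trivial $\bH$-bundle $\cF$ over $\A^1_\kappa$ is trivial.
\end{lemma}
\begin{proof}
We use (F4). Let $\bB\subset\bH$ be a Borel subgroup, $\bN$ its unipotent radical, and
$\bT=\bB/\bN$. The scheme $\cF/\bB$ is proper over $\A^1_\kappa$ and has a generic
section, so it has a section. Thus $\cF$ comes from a $\bB$-bundle. The induced
$\bT$-bundle is trivial over $\bar\kappa[t]$, because $\bT_{\bar\kappa}$ is split. Since
$\bT(\bar\kappa[t])=\bT(\bar\kappa)$, its class comes from $H^1(\kappa,\bT)=0$. So $\cF$
comes from an $\bN$-bundle. That bundle is trivial, because $\bN$ is an iterated
extension of additive groups and $\A^1_\kappa$ is affine.
\end{proof}

\subsection{Proof of Theorem~\ref{th:line}: lifting the transition functions}
Fix a section $\tau$ of $\cE$ near $\infty\times U$, and put $s=1/t$. Then $\tau$
restricts to a section over $\spec R[[s]]$. It also shows that $\cE$ is generically
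trivial on each $\P^1_u$. By Lemma~\ref{lm:lang} there is a section $\sigma_u$ of $\cE$
over $\A^1_u$. Over $k(u)((s))$ we can write
\begin{equation}\label{eq:transition}
 \sigma_u=\tau\cdot g_u(s),\qquad g_u(s)\in\bG\bigl(k(u)((s))\bigr).
\end{equation}
Fix $R'$ and an isomorphism $\bG_{R'}\cong(\bG_0)_{R'}$ as in Corollary~\ref{cor:split}.
For a closed point $y$ of $\spec R'$ over $u$, let $g_y(s)$ be the image of $g_u(s)$ in
$\bG\bigl(k(y)((s))\bigr)$. Let $w$ be a new variable, and put $R'((w))=R'[[w]][1/w]$.

\begin{proposition}\label{pr:alpha}
There are an integer $d\ge1$ and an element $\alpha\in\bG\bigl(R'((w))\bigr)$ such that
for every closed point $y$ of $\spec R'$
\[
 g_y(w^d)\in\alpha_y\cdot\bG\bigl(k(y)[[w]]\bigr),
\]
where $\alpha_y$ is the image of $\alpha$ in $\bG\bigl(k(y)((w))\bigr)$.
\end{proposition}
\begin{proof}
Let $\bT$ be a split maximal torus of $\bG_0$. For an $R'$-algebra $\Lambda$, let
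$\bE(\Lambda)$ be the subgroup of $\bG(\Lambda)=\bG_0(\Lambda)$ generated by the
$\Lambda$-points of the root groups. By (F5) we can write
\[
 g_y(s)=e_y(s)\,\lambda_y(s)\,b_y(s),
\]
where $e_y(s)\in\bE\bigl(k(y)((s))\bigr)$, $\lambda_y$ is a cocharacter of $\bT$, and
$b_y(s)\in\bT\bigl(k(y)[[s]]\bigr)$.

We first compare the $\lambda_y$. A character $\chi$ of $\bG_0$ turns $\cE$ into a line
bundle over $\P^1_{R'}$. On $\P^1_y$ this line bundle is generated by $\sigma_u$ away
from infinity and by $\tau$ near infinity. By~\eqref{eq:transition} its degree on
$\P^1_y$ is
\[
 \operatorname{ord}_s\chi(g_y(s))=\langle\chi,\lambda_y\rangle .
\]
This degree does not depend on $y$, since $\spec R'$ is connected. Let $\lambda$ be one
of the~$\lambda_y$. Then each $\lambda_y-\lambda$ is orthogonal to all characters of
$\bG_0$, so by (F5) it is a rational linear combination of coroots. Choose $d\ge1$ such
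that every $\mu_y=d(\lambda_y-\lambda)$ is an integral linear combination of coroots.
Then
\[
 g_y(w^d)=e'_y\cdot\lambda(w^d)\cdot b_y(w^d),\qquad e'_y=e_y(w^d)\,\mu_y(w),
\]
and $e'_y\in\bE\bigl(k(y)((w))\bigr)$ by (F5).

The homomorphism $R'((w))\to\prod_yk(y)((w))$ is surjective, and the root groups are
additive groups. So a root element over one field $k(y)((w))$ lifts to a root element
over $R'((w))$ that maps to $1$ at all other closed points. Multiplying such lifts, we
obtain $e\in\bE\bigl(R'((w))\bigr)$ with image $e'_y$ for every $y$. Take
$\alpha=e\cdot\lambda(w^d)$.
\end{proof}

\subsection{End of proof of Theorem~\ref{th:line}: regluing}
Apply Proposition~\ref{pr:line}(a) to the $U$-curve $\A^1_{R'}$ and its closed subscheme
$0\times\spec R'$. We get a closed subscheme $Y\subset\A^1_U$ that is disjoint from the
zero section and is finite and free of positive rank over $R'$. So $Y$ is free of some
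rank $n>0$ over $R$. Let $h\in R[t]$ be the characteristic polynomial of $t$ acting on
$\cO(Y)$. The surjection $R[t]/(h)\to\cO(Y)$ is an isomorphism, because both sides are
free of rank $n$. Thus $Y=\{h=0\}$, the polynomial $h$ is monic of degree $n$, and
$h(0)\in R^\times$.

Take $d$ and $\alpha$ from Proposition~\ref{pr:alpha}. The formula
\[
 \phi(t)=\bigl(t^n/h(t)\bigr)^d
\]
defines a morphism $\phi:\P^1_U\to\P^1_U$ with $\phi(0)=0$, $\phi(\infty)=1$ and
$\phi^{-1}(\A^1_U)=\P^1_U-Y$.

Let $\widehat\cO$ be the $h$-adic completion of $R[t]$; the element $t$ is a unit in it.
Since $R'$ is \'etale over $R$, the $R$-homomorphism
$R'\to\cO(Y)=\widehat\cO/(h)$ lifts to $\widehat\cO$. We obtain homomorphisms of
$R$-algebras
\[
 R[[s]]\xrightarrow{\ s\mapsto w^d\ }R'[[w]]
 \xrightarrow{\ w\mapsto h/t^n\ }\widehat\cO .
\]
The composite sends $s$ to $1/\phi(t)$, so it induces the restriction of $\phi$ to
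$\spec\widehat\cO$. Through these maps we regard $\tau$ as a section of $\phi^*\cE$ over
$\widehat\cO$, and $\alpha$ as an element of $\bG(\widehat\cO[1/h])$.

The morphism $\spec\widehat\cO\to\P^1_U$ is flat and affine, and it is an isomorphism
over~$Y$. Using (F2), glue the restriction of $\phi^*\cE$ to $\P^1_U-Y$ with the trivial
bundle over $\widehat\cO$, identifying the section $\tau\cdot\alpha$ over
$\widehat\cO[1/h]$ with the unit section. Call the resulting bundle $\cF$.

\smallskip
\emph{Claim. The bundle $\cF$ is trivial on $\P^1_u$ for every $u$.}

Put $\widehat\cO_u=\widehat\cO\otimes_Rk(u)$. This is an algebra over
$R'[[w]]\otimes_Rk(u)=\prod_yk(y)[[w]]$, where $y$ runs over the points above $u$. So
\eqref{eq:transition} and Proposition~\ref{pr:alpha} give an element
$\beta\in\bG(\widehat\cO_u)$ such that
\[
 \phi^*\sigma_u=\tau\cdot g_u(w^d)=\tau\cdot\alpha\cdot\beta
 \qquad\text{over }\widehat\cO_u[1/h].
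\]
Thus the section $\phi^*\sigma_u$ of $\cF$ over $\P^1_u-Y_u$ agrees with the section
$\beta$ of the trivial bundle over $\widehat\cO_u$. By (F2), applied to
$\spec\widehat\cO_u\to\P^1_u$, they glue to a section of $\cF$ over $\P^1_u$. This
proves the claim.

\smallskip
The bundles $\cF$ and $\phi^*\cE$ agree away from $Y$, and $Y$ meets neither the zero
section nor the section at infinity. Hence Lemma~\ref{lm:rigid} gives
\[
 \cE_0=(\phi^*\cE)_0\cong\cF_0\cong\cF_\infty\cong(\phi^*\cE)_\infty=\cE_1 .
\]
This is $(*)$. Theorem~\ref{th:line} follows, and with it Theorem~\ref{th:main}.\qed

\appendix
\section{The results quoted}

\noindent{\bf(F1)} (Popescu \cite{Pop}; see \cite[Tag 07GC]{St}.) A regular Noetherian
$\F_p$-algebra is a filtered inductive limit of smooth $\F_p$-algebras.

\smallskip\noindent{\bf(F2)} (Gluing \cite[Thm.~1.1]{MB}; see \cite[Sect.~4.2]{C3}.)
Let $V'\to V$ be a flat affine morphism of Noetherian schemes. Let $Y\subset V$ be a
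closed subscheme such that $Y'=Y\times_VV'\to Y$ is an isomorphism, and let $\bG$ be a
smooth affine $V$-group scheme. Then restriction is an equivalence from the category of
$\bG$-bundles over $V$ to the category of triples consisting of a $\bG$-bundle over
$V'$, a $\bG$-bundle over $V-Y$, and an isomorphism between them over $V'-Y'$. In
particular, sections over $V'$ and $V-Y$ that agree over $V'-Y'$ come from a section
over $V$.

\smallskip\noindent{\bf(F3)} (\cite[Exp.~XXII, Sect.~2; Exp.~XXIII, Sect.~5; Exp.~XXIV,
Sect.~1]{SGA3}.) A reductive group scheme $\bG$ over a connected $k$-scheme $V$ is
\'etale locally isomorphic to $\bG_0\times_kV$ for a split reductive $k$-group $\bG_0$.
One has $\Aut(\bG_0)=\bG_0^{\rm ad}\rtimes\Out$, where $\Out$ is a constant, possibly
infinite, group. The $\Aut(\bG_0)$-torsor $I=\Iso(\bG_0\times_kV,\bG)$ and the
$\Out$-torsor $I/\bG_0^{\rm ad}$ are schemes.

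\smallskip\noindent{\bf(F4)} (Lang's theorem and its complements \cite[Sects.~15,
16]{Bo}.) Over a finite field $\kappa$, a reductive group has a Borel subgroup, a torus
$\bT$ has $H^1(\kappa,\bT)=0$, and a smooth connected unipotent group is an iterated
extension of copies of $\mathbb G_a$.

\smallskip\noindent{\bf(F5)} (\cite[Sect.~21]{Bo}, \cite[Part~II, Ch.~1]{J}.) Let
$\bG_0$ be a split reductive $k$-group with split maximal torus $\bT$. A character of
$\bT$ extends to $\bG_0$ if and only if it is orthogonal to all coroots. For a field
$F\supset k$, let $\bE(F)$ be the subgroup of $\bG_0(F)$ generated by the $F$-points of
the root groups. It is normalized by $\bT(F)$. It contains $\mu(F^\times)$ for every
coroot $\mu$, and it contains representatives of all elements of the Weyl group. So the
Bruhat decomposition gives $\bG_0(F)=\bE(F)\,\bT(F)$.

\smallskip\noindent{\bf(F6)} (Grothendieck \cite[Sect.~4.c]{Gr}.) Let $U$ be a
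Noetherian affine scheme and $\cF\to\P^1_U$ an affine morphism of finite type. The
functor taking a $U$-scheme $V$ to the set of sections of $\cF$ over $\P^1_V$ is
represented by a $U$-scheme locally of finite type.

\end{document}
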